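\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pe}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\Pp}{\mathbb P^\beta}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Dd}{\mathbf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Cr}{\mathrm{Cr}}

\begin{document}
\title{Heat Kernel and Weyl Law for the Wasserstein Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of the Main Results}

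The \emph{Wasserstein diffusion} of von Renesse and Sturm \cite{RS} is a continuous Markov process $(\mu_t)_{t\ge0}$ on the space $\Pe$ of probability measures on $[0,1]$. It is associated with the Dirichlet form
\begin{equation}
\E(u)=\int_\Pe\|Du(\mu)\|^2_{L^2(\mu)}\,d\Pp(\mu),
\end{equation}
built from the Wasserstein gradient $Du$ and the entropic measure $\Pp$, $\beta>0$. The form satisfies a logarithmic Sobolev inequality \cite{DS} and is a monotone limit of finite dimensional forms \cite{St}. Little else is known about its semigroup $(\T_t)_{t\ge0}$. The construction gives the process only for quasi every initial measure, and it leaves open whether the transition probabilities have densities. Delarue and Hammersley \cite[Section 1.1]{DH} single out the restriction on starting points, and the lack of an analysis of the semigroup, as difficulties of this approach.

We prove that the process can be started everywhere and has a heat kernel at all positive times. We also determine the growth of the eigenvalues of its generator $\mathbb L$.

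\begin{theorem}\label{T1}
For each $\beta>0$ there are constants $c,C>0$ and a version $(\mathbf P_\mu)_{\mu\in\Pe}$ of the Wasserstein diffusion, Markov and with continuous paths, such that the following holds for \emph{every} $\mu\in\Pe$.

{\bf (i)} Under $\mathbf P_\mu$ the process starts at $\mu$ and solves the martingale problem \eqref{MP} of \cite{RS}.

{\bf (ii)} For every $t>0$ the law of $\mu_t$ has a density $p_t(\mu,\cdot)$ with respect to $\Pp$. Moreover, for all Borel sets $A\subset\Pe$,
\begin{equation}\label{U}
\int_0^\infty e^{-t}\,\mathbf P_\mu(\mu_t\in A)\,dt\le C\Big(\log\frac e{\Pp(A)}\Big)^{-c}.
\end{equation}

{\bf (iii)} $\|\mathbf P_\mu(\mu_t\in\cdot)-\Pp\|_{TV}\le Ce^{-ct}$ for all $t\ge0$.
\end{theorem}

The heat kernel turns out to be singular up to an explicit critical time.

\begin{theorem}\label{T2}
{\bf (i)} The spectrum of $-\mathbb L$ is discrete. The number $\mathcal N(\lambda)$ of eigenvalues in $[0,\lambda]$, counted with multiplicity, satisfies
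$$\lim_{\lambda\to\infty}\frac{\log\mathcal N(\lambda)}\lambda=\frac1{12\beta}.$$

{\bf (ii)} $\T_t$ is of trace class for $t>\frac1{12\beta}$. For $t<\frac1{12\beta}$ it is not, and $p_t$ is essentially unbounded. The kernel $p_t$ belongs to $L^2(\Pp\otimes\Pp)$ for $t>\frac1{24\beta}$ and does not for $t<\frac1{24\beta}$.

{\bf (iii)} For $t>\frac1{12\beta}$ the semigroups $\hat\T^{2^k}_t$ of the particle systems of \cite{St} converge to $\T_t$ in trace norm.
\end{theorem}

Informally, both results have the following origin. A typical $\mu$ is determined by the lengths $s_i$ of the gaps in its support and the masses $a_i$ to the left of these gaps. The number $a_i$ changes when a small lump of mass crosses the gap. On a coarse time scale it therefore jumps, with kernel $6\beta s_i^{-2}|a-b|^{-1}db$. Sections 3 and 4 make this precise for quadratic forms. Absolute continuity at small times needs a finer estimate, which is proved in Section 5.

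\bigskip

For finite particle systems the Feller property was obtained by Andres and von Renesse \cite{AR2}. Heat kernels and discrete spectra are known for processes on Wasserstein space built from Gaussian measures \cite{RW,RWW}, and \cite{DH} constructs a strong Feller process by rearrangement. These are different processes, and their analysis rests on an underlying Ornstein-Uhlenbeck structure. Exponential eigenvalue counts are familiar from the logarithmic Laplacian \cite{LW}. We borrow the comparison of forms along paths from \cite{DSC}, and tensorization of entropy and Herbst's argument from the theory of concentration \cite{Le}.

\section{Dirichlet-Ferguson Process and Wasserstein Diffusion}

Constants $c,C>0$ may depend on $\beta$ and may change from line to line.

\subsection{The Dirichlet-Ferguson Process}

We identify $\mu\in\Pe$ with its quantile function $g$, and $g$ with the probability measure $\nu=dg$ on $[0,1]$. The quantile functions form a compact convex set $\G\subset L^2([0,1])$. We put $g=0$ to the left of $0$. Under $\Pp$, whose expectation we denote by $\Ex$, the measure $\nu$ is the Dirichlet-Ferguson process with parameter $\beta\cdot\mathrm{Leb}$. Its law has full support and the following two properties \cite{RS,Se}.

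\begin{itemize}
\item[(D1)] $\nu=\sum_{i\ge1} s_i\delta_{a_i}$ with $s_i=V_iR_{i-1}$ and $R_i=\prod_{j\le i}(1-V_j)$. Here the $V_i$ are Beta$(1,\beta)$, the $a_i$ are uniform, and all are independent. In particular, $\#\{i\ge1:R_i>x\}$ is Poisson with mean $\beta\log(1/x)$.
\item[(D2)] For a partition into intervals $I$, the masses $\nu(I)$ are Dirichlet distributed with parameters $\beta|I|$. The normalized restrictions of $\nu$ are Dirichlet-Ferguson processes, independent of each other and of the masses.
\end{itemize}

Let $\M$ be the image of $(1-S)^{\beta-1}dS\otimes\Pp$, $0<S<1$, under $(S,\nu)\mapsto\eta=(1-S)\nu$. Thus $S=1-\eta([0,1])$. Since the $s_i$ are in size-biased order, (D1) gives the Mecke formulas (cf.\ \cite{DL})
\begin{align}
\Ex\sum_iF(\nu-s_i\delta_{a_i},a_i)&=\beta\int\frac{\M(d\eta)}S\int F(\eta,a)\,da,\label{M1}\\
\Ex\sum_{i\ne j}F(\nu-s_i\delta_{a_i}-s_j\delta_{a_j},a_i,a_j,s_j)&=\beta^2\int\M(d\eta)\iint da\,db\int_0^S\frac{F(\eta,a,b,\theta)}{\theta(S-\theta)}\,d\theta.\label{M2}
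\end{align}
Given $(\eta,a,b)$ we always write
$$\nu_\theta=\eta+(S-\theta)\delta_a+\theta\delta_b,\qquad 0\le\theta\le S.$$
We denote by $\nu^{i\to b}$ the measure obtained from $\nu$ by moving its $i$-th atom to $b$.

\subsection{The Dirichlet Form on $\G$}

In these coordinates $\E(u)=\Ex\|\Dd u\|^2$, where $\Dd u$ is the gradient in $L^2([0,1])$. The domain $\D$ is the closure of the cylinder functions $U(\langle g,\psi_1\rangle,\dots,\langle g,\psi_n\rangle)$, and the form is regular and strongly local \cite{RS}. It satisfies $\Ent(u^2)\le C\E(u)$ by \cite{DS}, where $\Ent(w)=\Ex[w\log w]-\Ex w\log\Ex w$.

Let $\mathcal C^1$ be the set of functions on $\G$ whose derivatives along segments are given by a continuous map $\Dd u:\G\to L^2([0,1])$. Then $\mathcal C^1\subset\D$, with the same gradient. To see this, compose $u$ with the projection onto step functions of mesh $1/k$ and let $k\to\infty$. A maximum of finitely many such functions lies in $\D$, and almost everywhere its gradient is that of one of the maximizing functions.

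The first variation of $u$ with respect to $\nu$ is $G_u(c)=\int_c^1\Dd u(t)\,dt$. Hence, for $a<b$,
\begin{equation}\label{CS}
\partial_\theta u(\nu_\theta)=G_u(b)-G_u(a),\qquad\frac{|G_u(b)-G_u(a)|^2}{b-a}\le\int_a^b|\Dd u|^2.
\end{equation}

\subsection{The Martingale Problem}

Let $\varphi\in C^3([0,1])$ with $\varphi'(0)=\varphi'(1)=0$. By \cite[Section 7]{RS}, the function $u_\varphi(\mu)=\int\varphi\,d\mu$ lies in the domain of $\mathbb L$, and
$$\mathbb Lu_\varphi=\beta\int\varphi''d\mu+\sum_I\Big[\frac{\varphi''(I_-)+\varphi''(I_+)}2-\frac{\varphi'(I_+)-\varphi'(I_-)}{|I|}\Big]-\frac{\varphi''(0)+\varphi''(1)}2.$$
The sum runs over the gaps $I=(I_-,I_+)$ of the support of $\mu$. Note that $|\mathbb Lu_\varphi|\le C\|\varphi\|_{C^3}$. For quasi every starting point and all such $\varphi$,
\begin{equation}\label{MP}
u_\varphi(\mu_t)-\int_0^t\mathbb Lu_\varphi(\mu_s)\,ds\quad\text{is a martingale with bracket}\quad2\int_0^t\!\!\int\varphi'^2\,d\mu_s\,ds.
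\end{equation}

\subsection{Locating an Atom}\label{sloc}

Fix smooth functions $\chi,\phi:\mathbb R\to[0,1]$. The function $\chi$ is nondecreasing, vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. The function $\phi$ is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$.

Let $I=[x-2\tau,x+2\tau]$, and let $\bar g$ be the mean of $g$ over an interval of length at least $\tau$ to the left of $I$. For a threshold $\eps>0$ put
$$\loc=\frac1\tau\int_I\chi\Big(\frac{g(c)-\bar g}\eps\Big)dc-2.$$
Then $\loc\in\mathcal C^1$ and $\|\Dd\,\loc\|^2\le C\eps^{-2}\tau^{-1}$. Suppose that $g-\bar g<\eps/2$ on $I$ to the left of a point $a\in I$, and $g-\bar g>\eps$ to the right of it. Then
\begin{equation}\label{loc}
\loc=(x-a)/\tau\qquad\text{and}\qquad\Dd\,\loc=0.
\end{equation}

\section{Comparison with a Jump Process}

Define the Fleming-Viot form $\F$, a jump form $\J_\delta$ and a measure of crowding $\Cr_r$ by
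\begin{gather*}
\F(u)=\frac12\Ex\sum_{i\ne j}s_is_j|G_u(a_i)-G_u(a_j)|^2,\qquad\Cr_r=\sum_{i\ne j}s_is_j1_{\{|a_i-a_j|\le r\}},\\
\J_\delta(u)=\frac12\Ex\sum_i\int_{|b-a_i|\le\delta}\frac{|u(\nu^{i\to b})-u(\nu)|^2}{|b-a_i|}\,db.
\end{gather*}

\begin{lemma}
For $u\in\mathcal C^1$ we have $4\F(u)\le\E(u)$ and
\begin{gather}
\Ex\sum_{i\ne j}\frac{s_j}{|a_i-a_j|}\,|u(\nu)-u(\nu^{i\to a_j})|^2\le\frac12\E(u),\label{merge}\\
\Ex[u^2\,\Cr_r]\le r\big(4\beta\,\Ex u^2+\E(u)\big).\label{crowd}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{CS},
$$\sum_{i\ne j}s_is_j\frac{|G_u(a_i)-G_u(a_j)|^2}{|a_i-a_j|}\le\int_0^12g(1-g)|\Dd u|^2\le\frac12\|\Dd u\|^2.$$
This gives the first claim. By \eqref{M2}, the expectation of the left side is $\beta^2\int d\M\iint\frac{da\,db}{|a-b|}\int_0^S|\partial_\theta u|^2d\theta$. The left side of \eqref{merge} is the same expression with $|u(\nu_\theta)-u(\nu_0)|^2/\theta$ in place of $|\partial_\theta u|^2$. The Cauchy-Schwarz inequality thus yields \eqref{merge}.

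For \eqref{crowd} use $u(\nu)^2\le2u(\nu^{i\to a_j})^2+2|u(\nu)-u(\nu^{i\to a_j})|^2$. By \eqref{M2} and \eqref{M1} the first term contributes at most $4\beta r\,\Ex[u^2\sum s_i^2]$. By \eqref{merge} the second contributes at most $r\E(u)$.
\end{proof}

\begin{proposition}\label{comp}
For each $\eps\in(0,1)$ there is $\delta>0$ such that $6\beta\J_\delta\le(1+C\eps)\E$ on $\mathcal C^1$.
\end{proposition}

\begin{proof}
By \eqref{M1},
$$\J_\delta(u)=\beta\int\frac{d\M}S\iint_{0<b-a\le\delta}\frac{|u(\nu_S)-u(\nu_0)|^2}{b-a}\,da\,db.$$
Let $U_{ab}$ be the set of points within distance $b-a$ of $[a,b]$. Split $\J_\delta=\J'+\J''$ according to whether $\eta(U_{ab})\le\eps^2$ or not.

Put $\rho(s)=s/(s+\eps)$. Since $\int_0^S(\theta+\eps)(S-\theta+\eps)\,d\theta\le S(\frac16+2\eps)$, we have
$$|u(\nu_S)-u(\nu_0)|^2\le S\Big(\frac16+2\eps\Big)\int_0^S|\partial_\theta u|^2\,\frac{\rho(\theta)\rho(S-\theta)}{\theta(S-\theta)}\,d\theta.$$
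By \eqref{M2} and \eqref{CS},
$$6\beta\J'(u)\le(1+12\eps)\,\Ex\int_0^1|\Dd u(c)|^2\sum\rho(s_i)\rho(s_j)\,dc.$$
The sum runs over the pairs $a_i<c<a_j$ for which the other atoms in $U_{a_ia_j}$ have total mass at most $\eps^2$. Among finitely many such pairs take a longest one. All the others lie in its set $U$. Since $\rho\le1$ and $\rho(s)\le s/\eps$, the sum is at most $(1+\eps)^2$.

In $\J''$ insert the factor $\eps^{-2}\int_{U_{ab}}\eta(da')\ge1$, and compare both $u(\nu_0)$ and $u(\nu_S)$ with $u(\eta+S\delta_{a'})$. For $a'\in U_{ab}$ we have $|a-a'|\le2|a-b|$, and
$$\int_{|a-a'|/2\le|b-a|\le\delta}\frac{db}{|b-a|}\le\frac{4\delta}{|a-a'|}.$$
By the symmetry in $a,b$ and \eqref{merge} we get $\J''\le4\delta\eps^{-2}\E$. Choose $\delta=\eps^3$.
\end{proof}

\begin{proposition}\label{trace}
If $t>\frac1{12\beta}$ then $\tr\T_t<\infty$.
\end{proposition}

\begin{proof}
Let $A$ be the operator on $L^2([0,1])$ with form $\frac12\iint_{|a-b|\le\delta}\frac{|e(a)-e(b)|^2}{|a-b|}\,da\,db$. For $\delta=1$ it maps $a^l$ to $2(1+\frac12+\dots+\frac1l)a^l$ plus terms of lower degree. Its eigenvalues are therefore $2\log l+O(1)$; this is Tuck's identity \cite{Tu}. Decreasing $\delta$ is a bounded perturbation. Hence $Z(s)=\tr e^{-sA}<\infty$ for $s>\frac12$. Let $(e_l)$ be an orthonormal eigenbasis of $A$.

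By (D1), $\J_\delta$ is the form of the semigroup $U_s$ which keeps the $s_i$ fixed and moves the $a_i$ independently according to $e^{-sA}$. Let $\mathfrak P_n$ be the closure in $L^2(\Pp)$ of the polynomials of degree at most $n$ in the variables $\langle g,\psi\rangle$. It contains $\int F\,d\nu^{\otimes n}$ for all bounded Borel $F$ and is spanned by these functions. Sorting by coincidences among the atoms shows that $\mathfrak P_n$, $n\ge1$, is the closed span of the functions
$$\sum_{i_1,\dots,i_k\ \rm distinct}\ \prod_{m=1}^ks_{i_m}^{n_m}e_{l_m}(a_{i_m}),\qquad n_m\ge1,\quad n_1+\dots+n_k=n.$$
These are eigenfunctions of $U_s$. So $U_s$ preserves $\mathfrak P_n$, and its trace there is at most $\sum_k\binom{n-1}{k-1}Z(s)^k\le(1+Z(s))^n$.

The form $\F$ is closable. Its generator is the Fleming-Viot operator \cite{ORS}, which maps a polynomial of degree $n$ to $-n(n-1+\beta)$ times itself plus terms of lower degree. Its eigenspaces are thus $\mathfrak P_n\ominus\mathfrak P_{n-1}$, and it commutes with $U_s$.

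On polynomials, which are a core for $\E$, we have $\E\ge\kappa\J_\delta+4\eps\F$ with $\kappa=6\beta(1-\eps)/(1+C\eps)$. The min-max principle gives
$$\tr\T_t\le\sum_{n\ge0}e^{-4\eps tn(n-1)}\big(1+Z(\kappa t)\big)^n.$$
This is finite once $\eps$ is so small that $\kappa t>\frac12$.
\end{proof}

\section{The Weyl Law}

\subsection{Test Functions}

\begin{proposition}\label{test}
There is an absolute constant $C_0$ with the following property. For small $\eps>0$, $\tau<\tau_0(\eps,\beta)$ and $x\in[\frac13,\frac23]$, there is a nonzero $u\in\D$ which vanishes unless $\nu([x-2\tau,x+2\tau])\ge\eps$ and satisfies
$$\E(u)\le12\beta(1+C_0\eps)\log(1/\tau)\,\Ex u^2.$$
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $\eps$, while $C_0$ denotes absolute constants. Put $L=\log(1/\tau)$, $r_*=L^{-1/2}$, $W_k=[x-k\tau,x+k\tau]$ and $B=[x-2r_*,x+2r_*]$.

\smallskip
{\it Construction.} Let $r_j=(1+\eps)^j\tau$, let $J$ be maximal with $r_J\le r_*$, and put $\zeta=\eps/J\asymp1/L$. Define $T=T^++T^-$, where
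$$T^\pm=\max_{0\le j\le J}\Big[j\zeta+\int\min\Big\{1,\frac{(\pm(c-x)-\tau)_+}{r_j}\Big\}\,\nu(dc)\Big].$$
Then $\nu(W_2^c)\le T\le\nu(W_1^c)+2\eps$. Let $D^+$, $D^-$ be the least lengths of intervals of $\nu$-mass at least $\zeta$ adjoining $W_1$ on the right and on the left. If the maximum in $T^\pm$ is attained at $j<J$, comparison with $j+1$ gives $D^\pm\le r_{j+1}$. The $j$-th function has squared gradient $1/r_j$, and $\Dd T^+$, $\Dd T^-$ have disjoint supports. Hence
\begin{equation}\label{DT}
\|\Dd T\|^2\le\sum_\pm\frac{1+\eps}{\tau\vee(D^\pm\wedge r_*)}.
\end{equation}

Choose a smooth nonincreasing $F$ with $F=1$ on $(-\infty,10\eps]$, $F=0$ on $[1-10\eps,\infty)$ and
$$|F'(y)|\le(6+C_0\eps)(y-5\eps)_+(1-5\eps-y)_+.$$
Let $\chi_\eps(y)=\chi((y-1+3\eps)/2\eps)$. Let $\psi$ be the trapezoid function which is $1$ on $[x-r_*,x+r_*]$ and $0$ outside $B$. Define $\loc$ with $I=W_2$, threshold $\eps$, and $\bar g$ the mean over $[x-3\tau,x-2\tau]$. Put
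$$u=\phi(\loc)\,F(T)\,\chi_\eps\big(\textstyle\int\psi\,d\nu\big),\qquad m=\int\chi_\eps(S)^2d\M>0.$$
Both $u$ and $\Dd u$ vanish outside $\Omega=\{\nu(W_2)\ge10\eps\}$, and $\|\Dd u\|^2\le C/\tau$.

Suppose $\nu=\eta+S\delta_a$ with $a\in W_1$, $S\ge1-2\eps$ and $\eta(W_3)<\zeta$. Then $u\ge\phi((x-a)/\tau)\chi_\eps(S)$. So \eqref{M1} gives, as $\tau\to0$,
\begin{equation}\label{norm}
\Ex u^2\ge\beta\tau\|\phi\|_2^2\,(m-o(1)).
\end{equation}

{\it Negligible terms.} Put $\rho(s)=\min(1,s/\zeta)$. A set of atoms of total mass at least $\zeta$ has $\sum\rho(s_i)\ge1$. By (D1), $\Ex(\sum_i\rho(s_i))^k\le C\log^kL$ for $k\le3$, and the locations are uniform and independent of the sizes.

It follows that $\Pp(\Omega)\le C\tau\log L$. So the gradient of the third factor of $u$ contributes at most $Cr_*^{-1}\tau\log L=o(\tau L)$ to $\E(u)$.

The event that $W_3$ has mass at least $\zeta$ outside its largest atom has probability at most $C\tau^2\log^2L$. It contributes $o(\tau L)$, and we discard it. On the rest of $\Omega$ there is an atom $a\in W_2$ of size at least $9\eps$, and \eqref{loc} holds. We may thus assume $a\in W_1$, and only the term containing $\Dd T$ remains.

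Consider next the event that $B$ has mass at least $\zeta$ outside its two largest atoms. Let $A_r$ be the set of points of $B\setminus W_1$ within distance $r$ of $W_1$. By \eqref{DT},
$$\|\Dd T\|^2\le\frac C{r_*}+C\sum_r\frac1r1_{\{\nu(A_r)\ge\zeta\}},$$
where $r$ runs through the $O(L)$ numbers $2^k\tau\le2r_*$. Counting triples of distinct atoms in $W_1\times A_r\times B$ shows that the present event meets $\{\nu(A_r)\ge\zeta\}$ with probability at most $C\tau rr_*\log^3L$. The contribution is again $o(\tau L)$.

\smallskip
{\it Main term.} If $F'(T)\ne0$ and the third factor of $u$ is nonzero, then $\nu(B\setminus W_1)\ge6\eps$. In the remaining case we therefore have $\nu=\nu_\theta$ with $a\in W_1$, $b\in B\setminus W_3$, $\eta(B)<\zeta$ and $S\ge1-3\eps$. Moreover $\theta\le T\le\theta+5\eps$, so that $|F'(T)|\le(6+C_0\eps)\theta(S-\theta)$. The third factor is at most $\chi_\eps(S+\zeta)$. By \eqref{DT},
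$$\|\Dd T\|^2\le(1+\eps)\big(\operatorname{dist}(b,W_1)^{-1}+2r_*^{-1}\big),$$
and the integral of the right side over $b$ is at most $(1+\eps)(2L+C)$. Since $\int_0^S\theta(S-\theta)\,d\theta\le\frac16$, formula \eqref{M2} yields
$$\E(u)\le6(1+C_0\eps)\,\beta^2\,\tau\|\phi\|_2^2\cdot2L\,(m+o(1)).$$
Divide by \eqref{norm}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Proposition \ref{trace} gives discreteness of the spectrum and $\limsup\lambda^{-1}\log\mathcal N(\lambda)\le\frac1{12\beta}$.

For the converse let $u_x$, $x\in[\frac13,\frac23]\cap5\tau\mathbb Z$, be the normalized functions of Proposition \ref{test}. At most $1/\eps$ of them are nonzero at a given $\nu$. Hence $\sum_x(\Ex[u_xv])^2\le\eps^{-1}\Ex v^2$ for all $v$. Let $\Pi$ be the spectral projection onto $[0,\lambda]$, where $\lambda=12\beta(1+\eps)(1+C_0\eps)\log(1/\tau)$. Markov's inequality gives $\|\Pi u_x\|^2\ge\eps/(1+\eps)$. Thus
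$$\frac{c\,\eps}\tau\le\sum_x\|\Pi u_x\|^2\le\frac{\mathcal N(\lambda)}\eps.$$
Letting $\tau\to0$ and then $\eps\to0$ proves (i).

Part (ii) follows from (i). Indeed, $\T_t$ has a square integrable kernel if and only if $\tr\T_{2t}<\infty$. If $\T_t$ has a bounded kernel, then $\T_{t/2}$ maps $L^2$ to $L^\infty$ and is Hilbert-Schmidt.

The operators $\hat\T_t^{2^k}$ belong to restrictions of $\E$, so their traces are at most $\tr\T_t$. They converge strongly to $\T_t$ by \cite{St}. By Fatou's lemma the traces converge. For positive operators, strong convergence together with convergence of traces implies convergence in trace norm \cite[Chapter 2]{Si}. This proves (iii).\qed

\section{The Location of a Single Atom}

Let $p\ge1$, and let $f\in\D$ be bounded. Put $w=e^f$ and $h=\sqrt w$, and assume that
\begin{equation}\label{sub}
\Ex w=1,\qquad\E(f,v)\le p\,\Ex v\quad\text{for all }0\le v\in\D.
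\end{equation}
The choice $v=w$ gives $4\E(h)=\Ex[w\|\Dd f\|^2]\le p$. The quantity
$$\varkappa_i(\nu)=\log\frac{w(\nu)}{\int_0^1w(\nu^{i\to b})\,db}$$
measures how precisely $w$ fixes the location of the $i$-th atom. The energy bound by itself allows $\varkappa_i$ to be of order $p$. The inequality in \eqref{sub} reduces this to $\sqrt p$.

\begin{proposition}\label{key}
There are constants $C$, $\omega_0$, depending only on $\beta$, such that for $\omega\ge\omega_0$
$$\Ex\big[w\cdot\#\{i:\ s_i>e^{-\omega},\ \varkappa_i>C\omega\}\big]\le Cp/\omega^2.$$
\end{proposition}

By reflection it suffices to count atoms in $[0,\frac12]$; let $\#$ denote their number. For every smooth cylinder function $f$ with $\Ex w=1$ and $\Ex[w\|\Dd f\|^2]\le2p$, we shall construct $0\le v\in\mathcal C^1$ with
\begin{equation}\label{goal}
\Ex v\le1,\qquad\E(f,v)\ge\beta\omega^2\,\Ex[w\,\#]-Cp,
\end{equation}
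and with $\E(v)$ bounded in terms of $\omega$, $p$, $\|f\|_\infty$.

This is enough. Approximate the given $f$ in $\D$ by uniformly bounded cylinder functions $f_n$. The corresponding $v_n$ satisfy $\E(f_n,v_n)=\E(f,v_n)+o(1)\le p+o(1)$ by \eqref{sub}, and Fatou's lemma concludes. From now on $f$ is a cylinder function.

\subsection{Links}

Put
$$\eps_0=e^{-4\omega},\qquad N=\lceil e^{C_1\omega}\rceil,\qquad\delta=N^{-7},\qquad r=N^3\delta.$$
The letter $\Lambda$ stands for quantities bounded by $e^{C\omega}$ with $C$ independent of $C_1$. We choose $C_1$ large, and then $\omega_0$ large.

A \emph{link} is a pair $\pi=(k,l)$ of integers with $0\le k\delta\le\frac23$ and $N\le l-k\le N^2$. Its length is $d=(l-k)\delta$. Its \emph{windows} are $I=[k\delta-2\delta,k\delta+2\delta]$ and $I'=[l\delta-2\delta,l\delta+2\delta]$, and their middle halves are called \emph{cores}. Let $B_1$ and $B_2$ be the $r$- and $2r$-neighbourhoods of the convex hull of $I\cup I'$. Put
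$$A_\pi=\big\{\nu(I)\ge\eps_0,\ \ \nu(I')\ge\eps_0,\ \ \nu(B_1\setminus(I\cup I'))\le\eps_0/2\big\}.$$
Suppose that $\nu\in A_\pi\cap A_{\tilde\pi}$ and that the windows of the two links share a point. Then both windows of $\tilde\pi$ lie in $B_1$, so both must meet $I\cup I'$. This leaves boundedly many $\tilde\pi$. Therefore
\begin{equation}\label{overlap}
\sum_\pi1_{A_\pi}\,\nu(I\cup I')\le C,\qquad\sum_\pi1_{A_\pi}\le\Lambda.
\end{equation}

Call $\nu\in A_\pi$ \emph{clean} if $\nu=\nu_\theta$ with $a\in I$, $b\in I'$ and $\eta(B_2)\le1/N$. This representation is then unique, and $\theta,S-\theta\ge\eps_0/2$. We write $h_0=h(\nu_0)$. The other elements of $A_\pi$ are called \emph{dirty}.

\subsection{A Smooth Substitute for $h_0$}

For $\sigma\in[\delta,2\delta]$ let $I_\sigma$, $I'_\sigma$ be the $\sigma$-neighbourhoods of $I$, $I'$. Write
$$\nu=\nu^{\rm out}+M\big((1-t)\nu^1+t\nu^2\big),$$
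where $\nu^1$, $\nu^2$ are the normalized restrictions to $I_\sigma$, $I_\sigma'$, and $M=\nu(I_\sigma\cup I_\sigma')$. By (D2) the variables $\nu^{\rm out},t,\nu^1,\nu^2$ are independent. The variable $t$ is Beta distributed, with both parameters comparable to $\delta$. Hence $\Ex[t(1-t)]\le C\delta$ and $\Pp(t\le\frac12)\ge c$.

Let $\nu^*$ arise from $\nu$ by resampling $(t,\nu^2)$, conditionally on $t\le\frac12$. Let $T_\sigma F(\nu)$ be the mean of $F(\nu^*)$, and put
$$\bar T=\frac1\delta\int_\delta^{2\delta}T_\sigma\,d\sigma,\qquad\bar h=\bar Th,\qquad m_\pi=\nu(I')\,1_{\{\nu(I)\ge\eps_0/2\}}.$$
Note that $\bar h^2\le\bar Tw$ and $1_{A_\pi}\le\Lambda m_\pi$. We have $m_\pi\le\Lambda t(1-t)1_{\{M\ge\eps_0/2\}}$, and $T_\sigma F$ does not depend on $t$. For $F\ge0$ this gives
$$\Ex[m_\pi T_\sigma F]\le\Lambda\delta\,\Ex[F1_{\{M\ge\eps_0/2\}}].$$
At most $\Lambda$ enlarged windows have mass at least $\eps_0/4$. So $\sum_\pi\frac\delta d1_{\{M\ge\eps_0/2\}}\le\Lambda\log N\le\Lambda$, and
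\begin{equation}\label{transfer}
\sum_\pi\frac1d\,\Ex[m_\pi T_\sigma F]\le\Lambda\,\Ex F.
\end{equation}

Next we differentiate $\bar h$. Let $G=G_h$, evaluated at $\nu^*$, and let $\bar G$ be its mean under the normalized restriction of $\nu^*$ to $I_\sigma\cup I'_\sigma$. The first variation of $T_\sigma h$ at $c$ is the expectation, over the resampling, of
$$G(c)\ \ \text{off }I_\sigma\cup I'_\sigma,\qquad\bar G\ \ \text{on }I'_\sigma,\qquad\bar G+\frac{\nu^*(I_\sigma)}{\nu(I_\sigma)}\Big(G(c)-\int G\,d\nu^1\Big)\ \ \text{on }I_\sigma.$$
Suppose $\nu(I)\ge\eps_0/2$. Away from the four endpoints, the derivative of this function in $c$ has squared $L^2$-norm at most $\Lambda T_\sigma\|\Dd h\|^2$. By \eqref{CS} its jumps at the endpoints have squares at most $\Lambda d\,T_\sigma\|\Dd h\|^2$. Averaging over $\sigma$ spreads each jump over an interval of length $\delta$. Therefore
$$\|\Dd\bar h\|^2\le\Lambda(1+d/\delta)\,\bar T\|\Dd h\|^2\le\Lambda N^2\,\bar T\|\Dd h\|^2.$$
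The gradient is continuous near $A_\pi$ by dominated convergence, because restriction to these intervals is continuous at $\nu$ for all but countably many $\sigma$. By \eqref{transfer} and $d\le N^2\delta$,
\begin{equation}\label{Dbar}
\sum_\pi\Ex\big[m_\pi\|\Dd\bar h\|^2\big]\le\Lambda N^4\delta\,p.
\end{equation}

\begin{lemma}\label{err}
Put
$$\mathcal R_\pi=\|\Dd\bar h\|+1_{\rm dirty}\frac{\bar h}{\sqrt\delta}+1_{\rm clean}\Big(\frac{\bar h}{\sqrt{Nd}}+\frac{|\bar h-h_0|}{\sqrt d}\Big).$$
Then $\sum_\pi\Ex[1_{A_\pi}\mathcal R_\pi^2]\le\Lambda p/N$.
\end{lemma}

\begin{proof}
The first term is covered by \eqref{Dbar}, and the third by \eqref{transfer} with $F=w$.

For the second term fix $\sigma$. Let $q(\cdot)$ be one minus the sum of the squared atoms of a probability measure. It dominates the mass outside the largest atom. So on dirty states $Y+Y'>1/N$, where
$$Y=\nu^{\rm out}(B_2)+q(\nu^1),\qquad Y'=q(\nu^2).$$
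The variable $Y'$ is independent of $\nu^{\rm out},t,\nu^1$ and has mean at most $C\delta$. The variable $Y$ is not changed by resampling. Since $\nu^*(I_\sigma)\ge\eps_0/4$, we have $Y\le\Lambda\,\Cr_{3r}(\nu^*)$. Using $\delta^{-1}\le N^2/d$, then \eqref{transfer} with its proof, and finally \eqref{crowd}, we bound the second term by
$$\Lambda N^3\big(\delta+\Ex[w\,\Cr_{3r}]\big)\le\Lambda N^3rp=\Lambda p/N.$$

For the last term apply \eqref{M2}, whose density $1/(\theta(S-\theta))$ is at most $\Lambda$ on clean states. Split $\bar h(\nu_\theta)-h(\nu_0)$ at $\bar h(\nu_0)$. First,
$$|\bar h(\nu_\theta)-\bar h(\nu_0)|^2\le2d\int_0^\theta\|\Dd\bar h(\nu_{\theta'})\|^2d\theta'.$$
Reading \eqref{M2} backwards, this part is at most $\Lambda$ times the left side of \eqref{Dbar}. In the other part integrate out $b$ and $\theta$, and use \eqref{M1}. It is bounded by the average over $\sigma$ of
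$$\Lambda\sum_\pi\frac\delta d\,\Ex\big[1_{\{M\ge\eps_0/2,\ t\le1/2\}}\,|T_\sigma h-h|^2\big].$$
Given $\nu^{\rm out}$, $\nu^1$ and $t\le\frac12$, the number $T_\sigma h$ is the mean of $h$. We may thus replace it by the value of $h$ at $t=0$, which does not depend on $\nu^2$. For $0<\alpha\le1$,
$$\int_0^{1/2}|h(t)-h(0)|^2\,t^{\alpha-1}dt\le\int_0^{1/2}|\partial_th|^2\,t^{\alpha-1}dt.$$
Since $|\partial_th|^2\le2d\|\Dd h\|^2$, this part is at most $\Lambda N^2\delta p$.
\end{proof}

\subsection{The Test Function}

Let $\xi(x)=3x^2-2x^3$ and
$$\Psi(\xi)=\chi\Big(3+\frac{\log\xi}\omega\Big)\int_0^{1-\xi}\chi(e^{2\omega}y)\,dy.$$
Then $0\le\Psi\le1$, and $\Psi$ is supported in $[e^{-3\omega},1-e^{-3\omega}]$. Moreover,
\begin{equation}\label{Psi}
\Psi''\ge-\frac C{\omega\xi^2}\ \text{ on }(0,\tfrac12],\qquad\Psi''\ge0\ \text{ on }[\tfrac12,1],\qquad\int_{1-e^{-2\omega}}^1\Psi''=1.
\end{equation}
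Let $g_-,g_0,g_+$ be the means of $g$ over the three components of $B_1\setminus(I\cup I')$, from left to right. Put $\ell=g_0-g_-$, $\ell'=g_+-g_0$ and
$$\Phi(\ell,\ell')=(\ell+\ell')^2\,\chi\big(e^\omega(\ell+\ell')\big)\,\Psi\Big(\xi\Big(\frac{\ell'}{\ell+\ell'}\Big)\Big).$$
On the support of $\Phi$ we have $\ell,\ell'\ge e^{-3\omega}$. Its first and second derivatives are bounded by $\Lambda$.

Define $\loc$ for $I$ with $\bar g=g_-$, and $\loc'$ for $I'$ with $\bar g=g_0$, both with threshold $\eps_0$. Let $\psi,\psi',\psi''$ be $[0,1]$-valued piecewise linear functions with at most six ramps, each of length $\delta$, chosen as follows. The functions $\psi$, $\psi'$ equal $1$ on the respective core and vanish outside the respective window. The function $\psi''$ equals $1$ on $B_1\setminus(I\cup I')$, and vanishes on the cores and outside $B_2$. Put
$$\Theta=\Phi(\ell,\ell')\,\phi(\loc)\,\phi(\loc')\,\chi\Big(\frac{\int\psi\,d\nu}{2\eps_0}\Big)\chi\Big(\frac{\int\psi'd\nu}{2\eps_0}\Big)\Big[1-\chi\Big(\frac{2\int\psi''d\nu}{\eps_0}\Big)\Big].$$
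Both $\Theta$ and $\Dd\Theta$ vanish off $A_\pi$. We have $\|\Dd\Theta\|\le\Lambda\delta^{-1/2}$, and $\sum_\pi\Theta\le C$ by \eqref{overlap}.

On a clean state, $\ell$ and $\ell'$ differ from $S-\theta$ and $\theta$ by at most $1/N$. If $\Phi\ne0$, then \eqref{loc} applies to both windows. If in addition $\phi_{ab}:=\phi(k-a/\delta)\phi(l-b/\delta)\ne0$, the last three factors of $\Theta$ equal $1$ and have zero gradient. Thus $\Dd\Theta=\phi_{ab}\,\Dd[\Phi(\ell,\ell')]$ on all clean states. Furthermore,
$$\Big\|\Dd g_0-\frac{1_{[a,b]}}{b-a}\Big\|^2+\|\Dd g_-\|^2+\|\Dd g_+\|^2\le\frac C{Nd}.$$
With $X=\Dd f$ and \eqref{CS}, we obtain on clean states
\begin{equation}\label{align}
\langle X,\Dd\Theta\rangle=\frac{\phi_{ab}}{b-a}\,\partial_\theta f(\nu_\theta)\,\partial_\theta\big[\Phi(S-\theta,\theta)\big]+O\Big(\frac{\Lambda\|X\|}{\sqrt{Nd}}\Big).
\end{equation}

Finally let $\gamma(z)=\chi(z+\omega)\chi(-z)$ and $K(x,y)=y^2\gamma(2\log(x/y))$. On the support of $K$ we have $x\le y\le e^{\omega/2}x$, and $\gamma'<0$ only on $(-1,0)$. Hence
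$$K\le\Lambda xy,\qquad|\partial_yK|\le\Lambda x,\qquad\partial_xK\ge-Cx.$$
Define
$$v=\sum_\pi v_\pi,\qquad v_\pi=\Theta\,K(h,\bar h).$$
By \eqref{transfer}, $\Ex v\le\sum_\pi\Ex[1_{A_\pi}\bar h^2]\le\Lambda N^2\delta\le1$. The required bound on $\E(v)$ follows from \eqref{Dbar}.

We now apply the product rule, use \eqref{align}, and replace $\bar h$ by $h_0$ in its main term. This gives
\begin{align*}
\langle X,\Dd v_\pi\rangle\ge{}&1_{\rm clean}\,\frac{\phi_{ab}}{b-a}\,K(h,h_0)\,\partial_\theta f\,\partial_\theta\big[\Phi(S-\theta,\theta)\big]\\
&-C\,\Theta\,w\|X\|^2-\Lambda\,1_{A_\pi}\,h\|X\|\,\mathcal R_\pi.
\end{align*}
Sum over $\pi$ and take expectations. The second term is at least $-Cp$. By Cauchy-Schwarz, \eqref{overlap} and Lemma \ref{err}, the third is at least $-\Lambda pN^{-1/2}\ge-p$.

In the first term use \eqref{M2}, and substitute $\xi=\xi(\theta/S)$, so that $d\xi=6S^{-3}\theta(S-\theta)\,d\theta$. Put $z(\xi)=f(\nu_\theta)-f(\nu_0)$ and $\Gamma(z)=\int_z^0\gamma$. An integration by parts in $\xi$ gives
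\begin{equation}\label{main}
\begin{split}
\E(f,v)+Cp\ge6\beta^2\sum_\pi\int&\frac{d\M}S\,\chi(e^\omega S)\,1_{\{\eta(B_2)\le1/N\}}\\
&\times\iint\frac{\phi_{ab}\,da\,db}{b-a}\,w(\nu_0)\int_0^1\Psi''\,\Gamma(z)\,d\xi.
\end{split}
\end{equation}

\subsection{Proof of Proposition \ref{key}}

Let $y=e^{z/2}=h(\nu_\theta)/h(\nu_0)$, and put
$$\varrho=\min(1,N\theta)\min(1,N(S-\theta)),\qquad\mathcal I=\int_0^1\varrho\,y'(\xi)^2\,d\xi.$$
We claim that
\begin{equation}\label{1D}
\int_0^1\Psi''\,\Gamma(z)\,d\xi\ge\frac\omega2\,1_{\{z(1)<-2\omega\}}-C\,\mathcal I.
\end{equation}
Since $S\ge e^{-\omega}/2$, we have $\varrho\ge\min\{1,e^{3\omega}\sqrt{\xi\wedge(1-\xi)}\}$. In particular $|y(e^{-6\omega})-1|^2\le2e^{-6\omega}\mathcal I$. Hardy's inequality on $[e^{-6\omega},\frac12]$ then gives
$$\int_{e^{-3\omega}}^{1/2}\frac{(y-1)^2}{\xi^2}\,d\xi\le C\,\mathcal I.$$
As $0\le\Gamma(z)\le C\omega(y-1)^2$, \eqref{Psi} shows that the integral in \eqref{1D} over $[0,\frac12]$ is at least $-C\mathcal I$. The integral over $[\frac12,1]$ is nonnegative.

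Suppose now that $z(1)<-2\omega$. If $z\le-\omega$ throughout $[1-e^{-2\omega},1]$, the latter integral is at least $\omega-2$. Otherwise $y$ oscillates by at least $\frac12e^{-\omega/2}$ on this interval, where $\int d\xi/\varrho\le2e^{-2\omega}$. Then $\mathcal I\ge e^\omega/8\ge\omega$. This proves \eqref{1D}.

Insert \eqref{1D} into \eqref{main}. By \eqref{M2} and \eqref{CS}, the terms containing $\mathcal I$ add up to at most
$$C\,\Ex\int_0^1|\Dd h(c)|^2\sum\min(1,Ns_i)\min(1,Ns_j)\,dc.$$
The sum runs over the pairs $a_i<c<a_j$ which lie in the windows of some link whose set $B_2$ carries further mass at most $1/N$. All these pairs lie in the set $B_2$ of any one of them. The sum is therefore at most $4$, and these terms cost $Cp$.

The remaining term is rewritten with \eqref{M1}. Consider an atom with $a_i\le\frac12$, $s_i>e^{-\omega}$ and $\varkappa_i>(7C_1+3)\omega$. Assume first that the other atoms within distance $3r$ have mass at most $1/N$. For each $b$ with $2N\delta\le b-a_i\le N^2\delta/2$ there is a link with $\phi_{a_ib}=1$. By Markov's inequality, $w(\nu^{i\to b})<e^{-2\omega}w(\nu)$ for all $b$ outside a set of measure $e^{2\omega-\varkappa_i}\le\delta$. The integral of $db/(b-a_i)$ over the good $b$ is thus at least $\log(N/4)-1\ge\omega$. So this atom contributes at least $3\beta\omega^2w(\nu)$.

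The atoms with $s_i>e^{-\omega}$ for which our assumption fails number at most $e^\omega N\,\Cr_{3r}$. By \eqref{crowd}, the $w$-weighted expectation of this number is at most $\Lambda Nrp\le p/\omega^2$. This proves \eqref{goal}.\qed

\section{The Heat Kernel}

\subsection{A Sublinear Entropy Bound}

\begin{proposition}\label{ent}
There are $c,C,p_0>0$ such that $\Ent(w)\le Cp^{1-c}$ whenever $p\ge p_0$, \eqref{sub} holds and $\operatorname{osc}f\le p$.
\end{proposition}

\begin{proof}
We use (D1). Let $n=\min\{i:R_i\le1/p\}$ and $\bar n=\Ex[wn]$. Let $\mathcal A_i$ be the $\sigma$-field generated by $(V_j,a_j)_{j\le i}$.

Given $\mathcal A_n$, we have $\nu=\sum_{i\le n}s_i\delta_{a_i}+R_n\nu'$ with $\nu'$ distributed according to $\Pp$. The logarithmic Sobolev inequality in $\nu'$ bounds the expected conditional entropy of $w$ by $Cp^{-2}\E(h)\le C$. To $\Ex[w|\mathcal A_n]$ we apply the chain rule, convexity and subadditivity of entropy, noting that $\{i\le n\}\in\mathcal A_{i-1}$. This gives
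\begin{equation}\label{split}
\Ent(w)\le C+H+\Ex\Big[w\sum_{i\le n}\varkappa_i\Big],\qquad H=\sum_i\Ex\big[1_{\{i\le n\}}\Ent_{V_i}(w)\big],
\end{equation}
where $\Ent_{V_i}$ is the entropy in the single variable $V_i$. In the same way, $\Ent(\Ex[w|V_1,\dots,V_n])\le H$.

We have $|\partial_{V_i}h|\le R_{i-1}\operatorname{osc}G_h\le R_{i-1}\|\Dd h\|$. Therefore
\begin{equation}\label{dV}
\sum_i\Ex\big[V_i|\partial_{V_i}h|^2\big]\le\E(h)\le p,
\end{equation}
first for $h\in\mathcal C^1$ and then by approximation. For a function $\varphi$ of a Beta$(1,\beta)$ variable $V$, Cauchy-Schwarz gives
$$|\varphi(V)-\varphi(\tfrac12)|^2\le C\Big(\log\frac1V+(1-V)^{-(\beta-1)_+}\Big)\,\Ex[V\varphi'^2].$$
Hence there is $q>2$ such that
\begin{equation}\label{sob}
\|\varphi\|_q^2\le C\,\Ex[\varphi^2+V\varphi'^2].
\end{equation}
By Jensen's inequality this implies $\Ent(\varphi^2)\le\eps\,\Ex[V\varphi'^2]+C_2\log(1/\eps)\,\Ex\varphi^2$ for $\eps\le\frac12$. Together with \eqref{dV} we get
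$$H\le\eps p+C_2\bar n\log(1/\eps).$$
On the other hand, $n-1$ is Poisson with mean $\beta\log p$. So for $\sigma>0$ the entropy inequality gives
$$\sigma\bar n\le H+\log\Ex e^{\sigma n}\le H+\sigma+\beta e^\sigma\log p.$$
Choose $\eps=p^{-1/(2C_2+1)}$ and $\sigma=2C_2\log(1/\eps)$. It follows that $\bar n+H\le Cp^{1-2c}$ for some $c>0$.

It remains to bound the last term of \eqref{split}. Suppose $i\le n$ and $s_i\le e^{-p^c}$. Then $V_i\le pe^{-p^c}$, and in any case $\varkappa_i\le p$. By H\"older's inequality, \eqref{sob} and \eqref{dV}, these atoms contribute at most
$$Cp\,\big(pe^{-p^c}\big)^{1-2/q}(\bar n+p)\le C.$$
For the other atoms write
$$\varkappa_i\le Cp^c+\sum_\omega2C\omega\,1_{\{\varkappa_i>C\omega\}},$$
where $\omega$ runs through $p^c,2p^c,4p^c,\dots$ By Proposition \ref{key} they contribute at most $Cp^c\bar n+C\sum_\omega p/\omega\le Cp^{1-c}$.
\end{proof}

\subsection{The Resolvent}

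\begin{proposition}\label{res}
For all Borel sets $A$,
$$\|(1-\mathbb L)^{-1}1_A\|_{L^\infty(\Pp)}\le C\big(\log(e/\Pp(A))\big)^{-c}.$$
\end{proposition}

\begin{proof}
The function $u=(1-\mathbb L)^{-1}1_A$ satisfies $0\le u\le1$ and $\Ex u=\Pp(A)$. Moreover $\E(u,v)\le\Ex v$ for $v\ge0$. So Proposition \ref{ent} applies to $f=pu-\log\Ex e^{pu}$, and for $p\ge p_0$
$$\frac d{dp}\Big(\frac1p\log\Ex e^{pu}\Big)=\frac{\Ent(e^f)}{p^2}\le Cp^{-1-c}.$$
Integrating from $p$ to $\infty$ gives
$$\|u\|_\infty\le\frac1p\log\big(1+e^p\,\Pp(A)\big)+Cp^{-c}.$$
Take $p=\log(1/\Pp(A))$. If this is smaller than $p_0$, the claim is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Start with a diffusion $(\mathbf P_\mu)$ properly associated with $\E$, and let $P_t$ be its transition function. We use the potential theory of \cite[Chapter 4]{FOT}.

The left side of \eqref{U} is a quasi-continuous version of $(1-\mathbb L)^{-1}1_A$. So there is a properly exceptional Borel set $\mathcal Z$ outside which \eqref{U} holds for all $A$ in a countable generating algebra, and \eqref{MP} holds as well. By the monotone class theorem, \eqref{U} then holds outside $\mathcal Z$ for all Borel sets.

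\smallskip
{\it Absolute continuity outside $\mathcal Z$.} We follow Fukushima's argument \cite[Section 4.2]{FOT}. Let $\Pp(A)=0$. The function $P_{t/2}1_A$ is quasi-continuous and vanishes almost everywhere. Hence $B=\{P_{t/2}1_A>0\}$ is exceptional, and the probability of hitting $B$ is an excessive function which vanishes almost everywhere. An excessive function is the increasing limit of its resolvent averages. By \eqref{U} this one therefore vanishes everywhere outside $\mathcal Z$. Thus $P_{t/2}(\mu,B)=0$, and so $P_t(\mu,A)=0$, for all $\mu\notin\mathcal Z$.

\smallskip
{\it All starting points.} The drifts and the densities of the brackets in \eqref{MP} are bounded. Hence $\{\mathbf P_\mu:\mu\notin\mathcal Z\}$ is tight on $C(\mathbb R_+,\Pe)$. Let $\mathcal K$ be its closure. Each element of $\mathcal K$ has a deterministic starting point. The resulting map $\mathcal K\to\Pe$ is continuous, and it is onto because $\Pp$ has full support. A continuous surjection between compact metric spaces has a Borel right inverse. We use one to redefine $\mathbf P_\mu$ for $\mu\in\mathcal Z$.

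Let $\mathbf P=\lim\mathbf P_{\mu^n}$ with $\mu^n\notin\mathcal Z$. The bound \eqref{U} passes to $\mathbf P$ for open sets, and then for all Borel sets by outer regularity. Let $Y$ and $F$ be bounded continuous functionals of the path, with $Y$ depending only on times up to $s_0$. Put $\bar F(\mu)=\int F\,d\mathbf P_\mu$. For $s_0<s_1<s_2$, the Markov property gives
$$\int_{s_1}^{s_2}\!\!\int Y\,F(\mu_{s+\cdot})\,d\mathbf P_{\mu^n}\,ds=\int_{s_1}^{s_2}\!\!\int Y\,\bar F(\mu_s)\,d\mathbf P_{\mu^n}\,ds.$$
By Lusin's theorem, $\bar F$ agrees with a continuous function of no larger supremum norm outside a set of arbitrarily small measure. By \eqref{U} the time spent in that set is small, uniformly in $n$ and also under $\mathbf P$. The identity therefore holds for $\mathbf P$.

Let $s_0,Y,F$ run through countable determining families. We find that for almost every $s>0$, $\mathbf P$-almost surely $\mu_s\notin\mathcal Z$, and the conditional law of $\mu_{s+\cdot}$ given the past is $\mathbf P_{\mu_s}$. Such times $s$ accumulate at $0$. Hence under $\mathbf P$ the process avoids $\mathcal Z$ at all positive times, is Markov with transition function $P_t$, and has absolutely continuous marginals for $t>0$. It satisfies \eqref{MP} on each $[s,\infty)$. By continuity of paths and boundedness of the coefficients, it does so on $[0,\infty)$. This proves (i) and (ii).

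\smallskip
{\it Convergence to equilibrium.} Let $t_1=1/\beta$. By Theorem \ref{T2}, the measure of $B_R=\{\mu:\|p_{t_1}(\mu,\cdot)\|_2\le R\}$ tends to $1$ as $R\to\infty$. By \eqref{U} we can fix $R$ such that each $\mu$ admits an $s\in(0,1]$ with $P_s(\mu,B_R)\ge\frac78$. Since $\E\ge4\F$, the spectral gap is at least $4\beta$. Thus for $t\ge t_1+1$
$$\sup_\mu\sup_A|P_t(\mu,A)-\Pp(A)|\le\frac18+Re^{-4\beta(t-t_1-1)}.$$
The right side is at most $\frac14$ for some $t$. As $\sup_{\mu,\mu',A}|P_t(\mu,A)-P_t(\mu',A)|$ is submultiplicative in $t$, (iii) follows.\qed

\subsection{Final Remarks}

For $\mu$ in the exceptional set $\mathcal Z$ the law $\mathbf P_\mu$ was selected by compactness. Every possible selection has the properties in Theorem \ref{T1}. We do not prove that the selection is unique. Uniqueness at all points would give the Feller property, which remains open.

Theorem \ref{T2} rules out ultracontractivity for small times. It does not decide whether $p_t$ is bounded for large $t$, nor what happens exactly at the two critical times.

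\end{document}
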